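\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathrm{H}_{q,t}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\sss}{\mathbf{s}}
\newcommand{\aaa}{\mathbf{a}}
\newcommand{\sltwo}{\mathfrak{sl}_2}

\begin{document}
\title{Iterated torus knots and $q$-commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Samuelson used the double affine Hecke algebra of type $\sltwo$ to attach two-variable functions to iterated cables of the unknot, and showed that they specialize to the colored Jones polynomials. We give a short proof of this theorem. The generators of $\SL_2(\Z)$ act by the same $q$-commutators on the Hecke algebra and on curves on a torus, and this reduces the theorem to a comparison of the Macdonald operator with the meridian of a solid torus.
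\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The \emph{double affine Hecke algebra} (DAHA) $\HH$ of type $\sltwo$ has a polynomial representation and a projective action of $\SL_2(\Z)$. Cherednik \cite{Che13} combined the two to deform the colored Jones polynomials of torus knots, and Samuelson \cite{Sam19} iterated this construction to reach every iterated cable of the unknot. The purpose of this paper is to give an elementary proof that Samuelson's deformation has the expected specialization.

\subsection{Cables}
Let $\rr=(r_1,\dots,r_m)$ and $\sss=(s_1,\dots,s_m)$ be sequences of integers, of any signs, with $\gcd(r_i,s_i)=1$. Let $K(\rr,\sss)$ be the knot obtained from the unknot by taking the $(r_1,s_1)$ cable, then the $(r_2,s_2)$ cable, and so on. Samuelson's functions $P_n(\rr,\sss;q,t)\in\C(q,t)$ are recalled in Definition \ref{def_P}. We prove the following (see Section \ref{sec_proof}).

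\begin{theorem}[{\cite[Thm.~1.1]{Sam19}}]\label{thm_main}
For every $n\geq1$, the function $P_n(\rr,\sss;q,t)$ has no pole along $t=-q^2$, and
\[
P_n(\rr,\sss;q,t=-q^2)=J_n(K(\rr,\sss);q).
\]
\end{theorem}

The equality is exact, including the sign and the power of $q$. The idea of the proof is as follows. For elements $a,b$ of an algebra, write
\begin{equation}\label{eq_star}
a*b:=\frac{q\,ab-q^{-1}ba}{q^2-q^{-2}}.
\end{equation}
The standard generators of $\SL_2(\Z)$ and their inverses act on the pair $x=X+X^{-1}$, $y=Y+Y^{-1}$ in $\HH$ by replacing one entry with $x*y$ or $y*x$. Dehn twists act by the same rule on two curves that meet once on the boundary of a solid torus. At $t=-q^2$ the elements $x,y$ act on polynomials just as the meridian and longitude act on the skein module of the solid torus. By induction, every $\SL_2(\Z)$-translate of $y$ acts as the corresponding curve, so each step in the definition of $P_n$ is a cabling.

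\subsection{Earlier work}
The proof in \cite{Sam19} identifies the spherical DAHAs at $t=-q^2$ and $t=1$ using Terwilliger's presentation \cite{Ter13}, and identifies the latter with the skein algebra of the torus using \cite{FG00} and \cite{BP00}. It then carries the $\SL_2(\Z)$ action, the polynomial representation and its pairing across these isomorphisms, by way of the sign representation. Cherednik and Danilenko \cite[\S4]{CD16} treat their variant of the construction with the difference shift operator, following \cite{Che13}, and compare the result with the explicit cabling formula for colored Jones polynomials \cite{RJ93,Mor95}. Morton and Samuelson \cite{MS17} prove a $\mathfrak{gl}_N$ version by identifying the Homflypt skein algebra of the torus with a specialization of the elliptic Hall algebra.

We use none of these results. Since we compare operators on one vector space, we never have to construct a map of algebras, and so we need no presentation of the spherical DAHA or of the skein algebra. From DAHA theory we take only the structures that appear in the definition of $P_n$. From skein theory we take the skein modules of $S^3$ and of the solid torus, together with two textbook eigenvalues which are rederived in the Appendix.

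The individual identities below are known. The $q$-commutator of two curves appears in \cite{BP00}, and its DAHA counterpart is one of the Askey--Wilson relations \cite{Koo08,Ter13}. Arthamonov and Shakirov \cite{AS19} write Dehn twists as $q$-commutators of difference operators, and Hikami \cite{Hik19} matches the automorphisms of the DAHA with Dehn twists. Santharoubane \cite{San24} uses an induction like ours to find generators of skein algebras. The interpretation of each step of the construction as a cabling is Samuelson's. Our contribution is the observation that the $q$-commutator recursion can replace all of the structure theory in the proof of Theorem \ref{thm_main}. We do not discuss the modules attached to arbitrary knots in \cite{Sam19}.

The paper is organized as follows. Section \ref{sec_background} fixes conventions and defines both sides of Theorem \ref{thm_main}. Section \ref{sec_cables} contains the proof and an example. The Appendix treats the two eigenvalues.

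\section{Background}\label{sec_background}
Throughout, $q$ and $t$ are indeterminates. The Chebyshev polynomials $S_{n-1}(u)$, $n\geq1$, are defined by $S_{n-1}(X+X^{-1})=(X^n-X^{-n})/(X-X^{-1})$.

\subsection{Skein modules}
For an oriented 3-manifold $M$, let $K_q(M)$ be the $\C(q)$-vector space spanned by isotopy classes of framed links in $M$, modulo the Kauffman relations. That is, a crossing equals $q$ times one smoothing plus $q^{-1}$ times the other, and a trivial loop equals $-q^2-q^{-2}$. We fix the handedness by requiring that raising the framing of a component by $1$ multiplies a link by $-q^{-3}$. (This is the choice required by the normalization and the examples in \cite[\S5]{Sam19}. The other choice amounts to reversing the orientation of $S^3$.)

We have $K_q(S^3)=\C(q)$, with the empty link equal to $1$. For the solid torus $N=D^2\times S^1$ we have $K_q(N)=\C(q)[u]$, where $u^j$ consists of $j$ parallel copies of the core \cite[Ch.~13]{Lic97}.

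\subsubsection{Colored Jones polynomials and cables}
A framed knot $K\subset S^3$ identifies $N$ with a neighborhood of $K$, and so gives a linear map $\langle-\rangle_K:\C(q)[u]\to\C(q)$. For the $0$-framed unknot $U$ it is
\begin{equation}\label{eq_unknot}
\langle f\rangle_U=f(-q^2-q^{-2}).
\end{equation}
As in \cite{Sam19}, the \emph{colored Jones polynomial} is $J_n(K;q)=\langle S_{n-1}\rangle_K$, where $K$ is given the $0$-framing.

For coprime $r,s$, the \emph{$(r,s)$ curve} on $\partial N$ is the simple closed curve homologous to $r$ meridians plus $s$ longitudes, where the meridian links the core positively. If $K$ is $0$-framed, its \emph{$(r,s)$ cable} $K_{r,s}$ is the image of this curve in $S^3$, again given the $0$-framing.

\subsubsection{Curve operators}
For a primitive vector $v=(r,s)$, let $c_v=c_{-v}$ be the operator on $K_q(N)$ that pushes a link away from $\partial N$ and adds the $(r,s)$ curve, framed parallel to $\partial N$. We write these operators on the right. The longitude is parallel to the core, the meridian bounds a disc, and the $(\pm1,1)$ curve is isotopic to the core with its framing changed by $\pm1$. Therefore
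\begin{equation}\label{eq_basic}
f\cdot c_{0,1}=uf,\qquad 1\cdot c_{1,0}=-q^2-q^{-2},\qquad 1\cdot c_{\pm1,1}=-q^{\mp3}u.
\end{equation}

\begin{lemma}\label{lemma_curves}
If $\det(v,w)=1$, then
\begin{equation}\label{eq_product}
c_vc_w=q\,c_{v+w}+q^{-1}c_{v-w},\qquad c_wc_v=q^{-1}c_{v+w}+q\,c_{v-w}.
\end{equation}
In particular, $c_v*c_w=c_{v+w}$ and $c_w*c_v=c_{v-w}$.
\end{lemma}
\begin{proof}
The two curves cross once, and smoothing the crossing gives $c_vc_w=q^{\sigma}c_{v+w}+q^{-\sigma}c_{v-w}$ with $\sigma=\pm1$. This takes place in a collar of $\partial N$, on which $\SL_2(\Z)$ acts preserving orientation, so $\sigma$ is the same for all pairs $(v,w)$. Applying $c_{1,0}c_{0,1}$ to the empty link and using \eqref{eq_basic} shows $\sigma=1$. The second formula is the first one for the pair $(w,-v)$.
\end{proof}

Let $\theta$ be the automorphism of $K_q(N)$ induced by the full twist of $N$ that takes the $(0,1)$ curve to the $(1,1)$ curve. Raising the framing of $K$ by $1$ changes $\langle f\rangle_K$ to $\langle\theta f\rangle_K$. The following formulas are standard \cite[Ch.~14]{Lic97}; see the Appendix for a proof.

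\begin{lemma}\label{lemma_eigen}
For $n\geq1$ we have
\[
S_{n-1}\cdot c_{1,0}=-(q^{2n}+q^{-2n})S_{n-1},\qquad \theta(S_{n-1})=(-q)^{1-n^2}S_{n-1}.
\]
\end{lemma}

\subsection{The double affine Hecke algebra}
Let $R\subset\C(q,t)$ be the ring of functions with no pole along $t=-q^2$, and let $a\mapsto\bar a$ denote the specialization $R\to\C(q)$ at $t=-q^2$. An element $a\in R$ is a unit exactly when $\bar a\neq0$. The definitions in this subsection are from \cite{Che05}, in the normalization of \cite{Sam19}.

\subsubsection{Generators and automorphisms}
The $R$-algebra $\HH$ has generators $X^{\pm1}$, $Y^{\pm1}$, $T$ and relations
\begin{equation}\label{eq_daha}
TXT=X^{-1},\quad TY^{-1}T=Y,\quad XY=q^2YXT^2,\quad T-T^{-1}=t-t^{-1}.
\end{equation}
It has automorphisms $\tau_\pm$ and an anti-involution $\phi$, all fixing $T$, with
\begin{gather*}
\tau_+(X)=X,\quad\tau_+(Y)=q^{-1}XY,\qquad \tau_-(X)=qYX,\quad\tau_-(Y)=Y,\\
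\phi(X)=Y^{-1},\quad\phi(Y)=X^{-1}.
\end{gather*}
These formulas give $\tau_-=\phi\tau_+\phi$. We assign the matrices $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ to $\tau_+$ and $\tau_-$. A word in $\tau_+^{\pm1},\tau_-^{\pm1}$ then determines both an automorphism of $\HH$ and a matrix, and every matrix in $\SL_2(\Z)$ arises in this way. We set
\[
x=X+X^{-1},\qquad y=Y+Y^{-1},\qquad \pi=YT^{-1},
\]
and let $A\subset\HH$ be the subalgebra generated by $x$ and $y$.

\subsubsection{The polynomial representation}
The algebra $\HH$ acts on $R[X^{\pm1}]$, with $X$ acting by multiplication and
\[
Tf=tf(X^{-1})+(t-t^{-1})\frac{f(X^{-1})-f(X)}{X^2-1},\qquad \pi f=f(q^2X^{-1}).
\]
Write $u=X+X^{-1}$. On the symmetric polynomials $R[u]$, the element $x$ acts by multiplication by $u$, and $y$ acts as $(t+T^{-1})\pi=(T+t^{-1})\pi$. This is the \emph{Macdonald operator}
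\begin{equation}\label{eq_L}
Lf=\frac{(tX-t^{-1}X^{-1})f(q^2X)+(t^{-1}X-tX^{-1})f(q^{-2}X)}{X-X^{-1}}.
\end{equation}
Since $\phi$ exchanges $x$ and $y$, the rule $f\cdot a=\phi(a)f$ makes $R[u]$ a right $A$-module, with
\begin{equation}\label{eq_right}
f\cdot x=Lf,\qquad f\cdot y=uf.
\end{equation}

The operator $L$ is triangular in the basis $u^j$, with diagonal entries $tq^{2j}+t^{-1}q^{-2j}$. These remain distinct at $t=-q^2$, so their differences are units in $R$. Hence $L$ has a unique monic eigenvector $p_j$ of each degree $j\geq0$, the \emph{Macdonald polynomial}, and the $p_j$ form an $R$-basis of $R[u]$.

\subsubsection{Samuelson's functions}
For coprime $r,s$, choose a word $\gamma_{r,s}$ whose matrix has second column $(r,s)$. The element $\gamma_{r,s}(y)$ lies in $A$ by Lemma \ref{lemma_twists} below.

\begin{definition}[{\cite[\S5]{Sam19}}]\label{def_P}
Define $R$-linear maps $\Gamma_{r,s}:R[u]\to R[u]$ and $\epsilon:R[u]\to R$ by
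\[
\Gamma_{r,s}(p_{n-1})=(-q)^{rs(n^2-1)}\,1\cdot p_{n-1}(\gamma_{r,s}(y)),\qquad \epsilon(f)=f(t+t^{-1}),
\]
and set $P_n(\rr,\sss;q,t)=\epsilon\bigl(\Gamma_{r_1,s_1}\circ\cdots\circ\Gamma_{r_m,s_m}(p_{n-1})\bigr)$.
\end{definition}

\begin{remark}
In \cite{Sam19} the variable $u$ is called $y$, and elements of $\HH$ are multiplied by the idempotent $\e=(T+t^{-1})/(t+t^{-1})$. This has no effect, since $\e$ is fixed by $\tau_\pm$ and $\phi$ and projects $R[X^{\pm1}]$ onto $R[u]$. The map $\epsilon$ is written there as a pairing with $1$, which equals $f(t+t^{-1})$ because $L1=t+t^{-1}$. The function $P_n$ does not depend on the words $\gamma_{r_i,s_i}$, but we will not need this, since our proof applies to every choice.
\end{remark}

\section{Specialization for iterated cables}\label{sec_cables}
Specializing coefficients turns an $R$-linear operator $\Gamma$ on $R[u]$ into an operator $\bar\Gamma$ on $\C(q)[u]=K_q(N)$. In particular each $a\in A$ gives an operator $\bar a$ on $K_q(N)$, written on the right. The map $a\mapsto\bar a$ respects sums and products, so it respects the operation $*$. In this section we show that it takes $\gamma_{r,s}(y)$ to $c_{r,s}$ and deduce Theorem \ref{thm_main}.

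\subsection{The comparison}
We begin with the DAHA analogue of Lemma \ref{lemma_curves}.

\begin{lemma}\label{lemma_twists}
In $\HH$ we have
\[
\tau_+(y)=\tau_-(x)=x*y,\qquad \tau_+^{-1}(y)=\tau_-^{-1}(x)=y*x.
\]
Since $\tau_+$ fixes $x$ and $\tau_-$ fixes $y$, every word in $\tau_+^{\pm1},\tau_-^{\pm1}$ preserves $A$.
\end{lemma}
\begin{proof}
The first three relations in \eqref{eq_daha} give $\pi^2=1$ and $X\pi=q^2\pi X^{-1}$. Hence $\pi x=(q^{-2}X+q^2X^{-1})\pi$, and substituting this into \eqref{eq_star} gives
\[
x*\pi=q^{-1}X\pi=\tau_+(\pi),\qquad \pi*x=qX^{-1}\pi=\tau_+^{-1}(\pi).
\]
The first and last relations give $Tx-xT=X^{-1}(T^{-1}-T)+(T-T^{-1})X^{-1}=0$. As $y=\pi T+T^{-1}\pi$, it follows that
\[
x*y=(x*\pi)T+T^{-1}(x*\pi)=\tau_+(y),
\]
and likewise $y*x=\tau_+^{-1}(y)$. Finally, $\phi$ exchanges $x$ and $y$ and reverses products, so it fixes $x*y$ and $y*x$. The formulas for $\tau_-=\phi\tau_+\phi$ follow.
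\end{proof}

The next lemma contains the only computation at $t=-q^2$.

\begin{lemma}\label{lemma_base}
We have $\bar x=c_{1,0}$, $\bar y=c_{0,1}$, and $\bar p_{n-1}=S_{n-1}$.
\end{lemma}
\begin{proof}
Both $\bar y$ and $c_{0,1}$ are multiplication by $u$. Let $\delta=X-X^{-1}$. At $t=-q^2$, formula \eqref{eq_L} reads
\[
\delta\,\bar Lf=-(\delta f)(q^2X)-(\delta f)(q^{-2}X).
\]
Since $\delta S_{n-1}=X^n-X^{-n}$, we get $\bar LS_{n-1}=-(q^{2n}+q^{-2n})S_{n-1}$. By \eqref{eq_right} and Lemma \ref{lemma_eigen}, this says $\bar x=c_{1,0}$. These eigenvalues are distinct, so the monic eigenvectors $\bar p_{n-1}$ and $S_{n-1}$ of degree $n-1$ coincide.
\end{proof}

\begin{proposition}\label{prop_compare}
If $\gamma$ is a word whose matrix has columns $v,w$, then $\overline{\gamma(x)}=c_v$ and $\overline{\gamma(y)}=c_w$.
\end{proposition}
\begin{proof}
We induct on the length of $\gamma$. The empty word is Lemma \ref{lemma_base}. Suppose the claim holds for $\gamma$, and put $a=\gamma(x)$ and $b=\gamma(y)$. Applying the automorphism $\gamma$ to Lemma \ref{lemma_twists} gives the middle column of the following table.
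\[
\begin{array}{c|c|c}
\tau&(\gamma\tau(x),\ \gamma\tau(y))&\text{columns of the matrix of }\gamma\tau\\ \hline
\tau_+&(a,\ a*b)&(v,\ v+w)\\
\tau_+^{-1}&(a,\ b*a)&(v,\ w-v)\\
\tau_-&(a*b,\ b)&(v+w,\ w)\\
\tau_-^{-1}&(b*a,\ b)&(v-w,\ w)
\end{array}
\]
By Lemma \ref{lemma_curves}, $\overline{a*b}=c_v*c_w=c_{v+w}$ and $\overline{b*a}=c_w*c_v=c_{v-w}=c_{w-v}$. So the claim holds for $\gamma\tau$ in all four cases.
\end{proof}

\subsection{Proof of Theorem \ref{thm_main}}\label{sec_proof}
Definition \ref{def_P} takes place over $R$, so $P_n$ has no pole along $t=-q^2$. We claim that for every $0$-framed knot $K$ and every $f\in\C(q)[u]$,
\begin{equation}\label{eq_cable}
\langle\bar\Gamma_{r,s}f\rangle_K=\langle f\rangle_{K_{r,s}}.
\end{equation}

The link $1\cdot c_{r,s}^j$ consists of $j$ parallel copies of the $(r,s)$ curve, framed parallel to the torus. In $S^3$ this framing equals $rs$, because a copy of $K_{r,s}$ pushed into the solid torus is homologous there to $sK$, and $K$ has linking number $r$ with $K_{r,s}$. Thus
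\[
\langle1\cdot f(c_{r,s})\rangle_K=\langle\theta^{rs}f\rangle_{K_{r,s}}.
\]
On the other hand, Lemma \ref{lemma_base} and Proposition \ref{prop_compare} give
\[
\bar\Gamma_{r,s}S_{n-1}=(-q)^{rs(n^2-1)}\,1\cdot S_{n-1}(c_{r,s}).
\]
By Lemma \ref{lemma_eigen}, this scalar cancels the eigenvalue of $\theta^{rs}$ on $S_{n-1}$. This proves \eqref{eq_cable} for $f=S_{n-1}$, and hence for all $f$.

By \eqref{eq_unknot}, the map $\epsilon$ specializes to $\langle-\rangle_U$. Applying \eqref{eq_cable} $m$ times, we obtain
\[
\bar P_n=\langle\bar\Gamma_{r_1,s_1}\cdots\bar\Gamma_{r_m,s_m}S_{n-1}\rangle_U
=\langle S_{n-1}\rangle_{K(\rr,\sss)}=J_n(K(\rr,\sss);q).
\]
This proves the theorem.\qed

\begin{remark}
Up to normalization, the $\sltwo$ polynomials of \cite{CD16} are obtained by deleting the scalar $(-q)^{rs(n^2-1)}$ from Definition \ref{def_P} (see \cite[Appendix]{Sam19}). The same proof applies to them, except that each cable keeps the framing given by its torus. If a knot has framing $k$, the $(r,s)$ curve relative to this framing is its $(r+sk,s)$ cable, with framing $s(r+sk)$. The specialization is therefore $(-q)^{a_ms_m(1-n^2)}J_n(K(\aaa,\sss);q)$, where $a_1=r_1$ and $a_i=r_i+s_is_{i-1}a_{i-1}$.
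\end{remark}

\subsection{An example}
Lemma \ref{lemma_twists} also computes $P_n$ for general $t$, and we use it to check our conventions on the trefoil. Take $\gamma_{3,2}=\tau_+\tau_-\tau_+$, so that $\gamma_{3,2}(y)=z_2*z_1$ with $z_1=x*y$ and $z_2=x*z_1$. We have $p_1=u$ and $p_2=u^2-\beta$, where $\beta=(1+t^2)(1-q^4)/(1-q^4t^2)$. For $k=1,2$, formula \eqref{eq_right} gives
\[
1\cdot z_k=(qt)^{-k}u,\qquad u\cdot z_k=(q^3t)^{-k}p_2+(qt)^k\beta.
\]
It follows that
\[
P_2(3,2;q,t)=q^{18}\,\epsilon\Bigl(\frac{p_2}{q^6t^3}+\frac{t^{-1}-t}{q^2-q^{-2}}\,\beta\Bigr)
=q^{12}(t^{-5}+t^{-3})+q^{16}(t^{-3}-t),
\]
which is the trefoil polynomial listed in \cite[\S5.2]{Sam19}. At $t=-q^2$ it becomes $-(q^2+q^{-2})(q^4+q^{12}-q^{16})$, the value of the unknot times the Jones polynomial of the right-handed trefoil at $q^4$.

\appendix
\section{Eigenvalues in the solid torus}
Here we derive Lemma \ref{lemma_eigen} from \eqref{eq_basic} and \eqref{eq_product}. Put $\chi_n=S_{n-1}$ for $n\geq1$, $\chi_0=0$ and $\chi_{-n}=-\chi_n$, so that $u\chi_n=\chi_{n+1}+\chi_{n-1}$ for all $n\in\Z$. We first prove the formula
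\begin{equation}\label{eq_action}
q^k\,\chi_n\cdot c_{1,k}=-q^{-2n}\chi_{n+k}-q^{2n}\chi_{n-k}\qquad(n\geq0,\ k\in\Z),
\end{equation}
which is a case of the action computed in \cite{FG00}.

Call the left side $b_{n,k}$. Applying \eqref{eq_product} to $\chi_n$, with $v=(1,k)$ and $w=(0,1)$, gives
\[
u\,b_{n,k}=b_{n,k+1}+b_{n,k-1},\qquad b_{n+1,k}+b_{n-1,k}=q^{-2}b_{n,k+1}+q^2b_{n,k-1}.
\]
Each of the arrays $q^{-2n}\chi_{n+k}$ and $q^{2n}\chi_{n-k}$ also satisfies both recursions. The two sides of \eqref{eq_action} vanish for $n=0$, and they agree for $(n,k)=(1,0)$ and $(1,1)$ by \eqref{eq_basic}. The first recursion now gives \eqref{eq_action} for $n=1$ and all $k$, and the second gives it for all $n$.

The case $k=0$ is the first formula of Lemma \ref{lemma_eigen}. The case $k=1$ says that $\xi_n=(-q)^{1-n^2}\chi_n$ satisfies $\xi_n\cdot c_{1,1}=\xi_{n+1}+\xi_{n-1}$. The sequence $\theta(\chi_n)$ satisfies the same recursion, because $\theta(f\cdot c_{0,1})=\theta(f)\cdot c_{1,1}$. Both sequences begin with $0,1$, so $\theta(\chi_n)=\xi_n$, which is the second formula.\qed

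\end{document}
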